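\documentclass[12pt]{article}
\usepackage[top=2.25cm, bottom=2.25cm, left=2.2cm, right=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\one}{\mathbf 1}

\begin{document}
\title{A short proof of the \(O(m^{2/3})\) bound for judicious
\(k\)-partitions of 3-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Answering a question of Scott, Lin and Zeng showed that the vertices of a
$3$-uniform hypergraph with $m$ edges can be divided into $k$ classes, none
of which spans more than $m/k^3+O_k(m^{2/3})$ edges. We give a short,
self-contained proof that uses a single lemma about polynomials in two
variables. It streamlines an argument of Yang and Zeng for $k=2$ and extends
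it to every $k$. The resulting error term is $4m^{2/3}$, independently of $k$.
\end{abstract}

\section{Introduction}
The \emph{Max-Cut problem} asks how many edges of a graph can be made to cross
a bipartition of its vertices. For a graph with $m$ edges, a random
bipartition cuts $m/2$ edges on average, and Edwards
\cite{Edwards73,Edwards75} found the best possible second-order term. A large
cut leaves few edges inside the classes, but these may all lie in the same
class. In a \emph{judicious} partition, every class is required to span few
edges. Bollob\'as and Scott \cite{BS99} showed that a graph with $m$ edges has
a $k$-partition with at most $m/k^2+O(\sqrt m)$ edges in each class.

For an $r$-uniform hypergraph $H$ with $m$ edges, the corresponding parameter
is
\[
    g_k(H)=\min_{V(H)=V_1\cup\cdots\cup V_k}\ \max_{1\le i\le k}e_H(V_i),
\]
where $e_H(V_i)$ counts the edges contained in $V_i$. Each class of a random
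$k$-partition spans $m/k^r$ edges on average. The following conjecture says
that all classes can be kept close to this value, or below it, at once. See
\cite{HWY16} for partial results.

\begin{conjecture}[Bollob\'as and Scott \cite{BS97}]
For fixed $r\ge3$ and $k\ge2$, if $H$ is an $r$-uniform hypergraph with $m$
edges, then $g_k(H)\le m/k^r+o(m)$.
\end{conjecture}

Bollob\'as and Scott \cite{BS97} settled the case $r=3$ with error term
$O_k(m^{6/7})$, and Scott \cite{Scott05} asked whether the exponent could be
lowered to $2/3$. This was recently achieved by Lin and Zeng.

\begin{theorem}[Lin and Zeng \cite{LZ26}]\label{thm:LZ}
For fixed $k\ge2$, if $H$ is a $3$-uniform hypergraph with $m$ edges, then
\[
        g_k(H)\le \frac{m}{k^3}+O_k(m^{2/3}).
\]
\end{theorem}

Their proof combines three rounding procedures, two of which incur errors
that depend on codegrees. Pairs of large codegree are then treated through
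matchings, one dyadic scale at a time. The constant obtained is $O(k^{36})$.
For $k=2$, Yang and Zeng \cite[Lemmas 2.1 and 2.2]{YZ26} later gave a much
shorter argument for $g_2(H)\le m/8+\frac54m^{2/3}$, in the course of proving
that $g_2(H)<m/8$ when $m$ is large.

In this paper, we give a short proof of Theorem~\ref{thm:LZ} for all $k$, with
an absolute constant.

\begin{theorem}\label{thm:main}
For every integer $k\ge2$ and every $3$-uniform hypergraph $H$ with $m$ edges,
\[
        g_k(H)\le \frac{m}{k^3}+4m^{2/3}.
\]
\end{theorem}

We split off one class at a time, so only two edge counts have to be
controlled. Both can be rounded with no loss at all, provided that some edges
at two vertices are discarded. Consequently, no codegree estimates, matchings
or dyadic scales are needed.

The closest earlier work is \cite{YZ26}. The three steps in our proof of
Theorem~\ref{thm:biased} are those used for balanced bipartitions in Case~2 of
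\cite[Lemma 2.2]{YZ26}. We add two things. First, the two perturbation
arguments of that paper, an exchange between two vertices and a differential
inequality along a line, are replaced by one observation about half-planes
(Lemma~\ref{lem:square}). Second, we run the steps with an arbitrary bias,
which gives every $k$ by induction.

The other ingredients also have precedents. Rounding two coordinates at a time
is the idea of pipage rounding \cite{AS04}. In the cubic case, the convexity
behind Lemma~\ref{lem:square} is that of \cite[Lemma 3.3]{LZ26}; we solve for
the other variable, which makes the function explicit. Treating the vertices
of large degree separately goes back to \cite{BS97}, and biased bipartitions
were used to build $k$-partitions of graphs in \cite{BS99}. No result of these
papers is assumed below.

\section{Preliminaries}
A \emph{$3$-graph} $H$ is a finite $3$-uniform hypergraph without repeated
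edges. We write $d_H(v)$ for the number of edges containing $v$, and $H[S]$
for the subhypergraph induced by $S$. Classes of a partition may be empty.

A \emph{fractional bipartition} of $H$ is a vector $x\in[0,1]^{V(H)}$. A
vertex $v$ is \emph{integral} if $x_v\in\{0,1\}$. Put
\[
        f_H(x)=\sum_{uvw\in E(H)}x_ux_vx_w,
\]
and let $\one$ be the all-ones vector. If $x$ is the indicator vector of a set
$X$, then $f_H(x)=e_H(X)$ and $f_H(\one-x)=e_H(V(H)\setminus X)$.

For $j\in\{0,1\}$, we say that a polynomial has \emph{type $j$} if it has the
form
\[
        P(s,t)=a(s)+t\,s^j\,b(s),
        \qquad \deg a\le 2j+1,\quad \deg b\le1,
\]
where $a$ and $b$ are polynomials with nonnegative coefficients, possibly
zero.

\section{Biased bipartitions}

\subsection{Rounding two variables}
The next lemma moves a point to the boundary of the unit square without
increasing either of two polynomials.

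\begin{lemma}\label{lem:square}
Let $P$ and $Q$ have type $j\in\{0,1\}$, and let $(s_0,t_0)\in(0,1)^2$. Then
some point $(s,t)$ on the boundary of $[0,1]^2$ satisfies
\[
        P(s,t)\le P(s_0,t_0)
        \qquad\text{and}\qquad
        Q(1-s,1-t)\le Q(1-s_0,1-t_0).
\]
\end{lemma}

\begin{proof}[\bf Proof.]
Put $z=(s_0,t_0)$ and $T=P(z)$. We first find a closed half-plane, bounded by
a line through $z$, such that $P\le T$ on its intersection with $(0,1)^2$.

Write $P=a(s)+ts^jb(s)$ with $a(s)=\sum_i a_is^i$. If $b$ is the zero
polynomial, take the half-plane $s\le s_0$. Otherwise, for $s>0$, the
inequality $P(s,t)\le T$ is equivalent to
\[
        t\le\frac{h(s)}{b(s)},
        \qquad\text{where}\quad h(s)=\frac{T-a(s)}{s^j}.
\]
On the interval $I=\{s>0:a(s)\le T\}$, the function $h$ is nonnegative and
nonincreasing. It is also convex there, because
\[
        s^{j+2}h''(s)
        =j(j+1)\bigl(T-a(s)\bigr)+\sum_{i=0}^{2j+1}i(2j+1-i)\,a_is^i\ge0.
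\]
The function $1/b$ has the same three properties, and hence so does $h/b$, by
the product rule. To the right of $I$ we have $h/b<0$. Thus
$\varphi=\max\{h/b,0\}$ is convex on $(0,\infty)$. Moreover,
$\varphi(s_0)=t_0$, and $P(s,t)\le T$ whenever $0<t\le\varphi(s)$. So we may
take the half-plane below the tangent to $\varphi$ at $s_0$.

The same argument for $Q$, followed by the reflection
$(s,t)\mapsto(1-s,1-t)$, gives such a half-plane for the second inequality.
The boundary of the first half-plane consists of two opposite rays from $z$,
and at least one of them lies in the second half-plane. Both inequalities hold
along this ray inside $(0,1)^2$. By continuity, they also hold where the ray
meets the boundary of the square.
\end{proof}

\subsection{Partitioning bad and good vertices}
We now apply Lemma~\ref{lem:square} with $j=0$ to pairs of vertices, and at
most once with $j=1$, when all vertices of small degree move together.

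\begin{theorem}\label{thm:biased}
Let $0<p<1$ and $c=\frac32\cdot3^{2/3}$. Every $3$-graph $H$ with $m$ edges
has a bipartition $V(H)=X\cup Y$ such that
\[
        e_H(X)\le p^3m+cm^{2/3}
        \qquad\text{and}\qquad
        e_H(Y)\le(1-p)^3m+cm^{2/3}.
\]
\end{theorem}

\begin{proof}[\bf Proof.]
Put $N=(3m)^{1/3}$. Call the vertices of $A=\{v:d_H(v)>N^2\}$ \emph{bad}, and
those of $U=V(H)\setminus A$ \emph{good}. The degrees sum to $N^3$, so
$|A|\le N$. Starting from $F=H$ and $x=p\one$, we change $x$ and delete edges
of $F$ while maintaining
\begin{equation}\label{eq:invariant}
        f_F(x)\le p^3m
        \qquad\text{and}\qquad
        f_F(\one-x)\le(1-p)^3m.
\end{equation}
Both relations are equalities at the start, and deleting edges preserves them.

\medskip\noindent\emph{Step 1: all but one of the bad vertices.}
Let $u$ and $v$ be distinct non-integral vertices. Regard $s=x_u$ and $t=x_v$
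as variables and fix the other coordinates. Then $f_F(x)=P(s,t)$ and
$f_F(\one-x)=Q(1-s,1-t)$ with $P,Q$ of type $0$. By Lemma~\ref{lem:square}, we
can make $u$ or $v$ integral while keeping \eqref{eq:invariant}. Repeat this
with pairs in $A$ until at most one bad vertex is non-integral.

\medskip\noindent\emph{Step 2: the last bad vertex.}
Suppose that $w\in A$ is still non-integral. Delete from $F$ the edges that
contain $w$ and lie inside $A$. There are at most $\binom{|A|}2\le N^2/2$ of
them. All good vertices still have value $p$. Replace this common value by a
variable $s$, and $x_w$ by a variable $t$.

Each remaining edge through $w$ has one or two good vertices, so it contributes
$0$, $ts$ or $ts^2$ to $f_F(x)$. Any other edge contributes $0$, $1$, $s$,
$s^2$ or $s^3$. Hence $f_F(x)=P(s,t)$, and likewise
$f_F(\one-x)=Q(1-s,1-t)$, with $P,Q$ of type $1$. By Lemma~\ref{lem:square},
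we can keep \eqref{eq:invariant} and have $s\in\{0,1\}$ or $t\in\{0,1\}$. If
$s=0$, then setting $t=1$ does not change $P(s,t)$ and does not increase
$Q(1-s,1-t)$. Symmetrically, if $s=1$, we may set $t=0$. In every case, all
bad vertices are now integral.

\medskip\noindent\emph{Step 3: the good vertices.}
Apply the operation of Step~1 to pairs in $U$ until at most one vertex is
non-integral. If such a vertex remains, delete the at most $N^2$ edges
containing it and give it the value $1$.

\medskip
Now $x$ is the indicator vector of a set $X$. Put $Y=V(H)\setminus X$. By
\eqref{eq:invariant}, we have $e_F(X)\le p^3m$ and $e_F(Y)\le(1-p)^3m$. At
most $\frac32N^2=cm^{2/3}$ edges were deleted, and the result follows.
\end{proof}

\section{Proof of the main theorem}
It remains to split off the classes one by one.

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Let $c<3.2$ be the constant of Theorem~\ref{thm:biased}, and put
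$c_k=c\sum_{i=1}^{k-1}i^{-3}$. Then $c_k\le\frac54c<4$. We show by induction
on $k\ge1$ that every $3$-graph $H$ with $m$ edges satisfies
\[
        g_k(H)\le\frac m{k^3}+c_km^{2/3}.
\]
This is clear for $k=1$. For $k\ge2$, take the bipartition $X\cup Y$ given by
Theorem~\ref{thm:biased} with $p=1/k$. Since $c\le c_k$, the class $V_k=X$
satisfies the required bound. By the induction hypothesis for $H[Y]$, there is
a partition $Y=V_1\cup\cdots\cup V_{k-1}$ such that, for $1\le i\le k-1$,
\[
        e_H(V_i)
        \le\frac{e_H(Y)}{(k-1)^3}+c_{k-1}e_H(Y)^{2/3}
        \le\frac m{k^3}+\left(\frac c{(k-1)^3}+c_{k-1}\right)m^{2/3}
        =\frac m{k^3}+c_km^{2/3}.
\]
This completes the induction.
\end{proof}

\section*{Declaration on the Use of AI}
This paper, including its proofs, was written by an AI system.

\end{document}
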